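# Sharp Lyapunov conditions for the smoothness of stationary distributions of Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rhee and Glynn gave a Lyapunov criterion for the differentiability of stationary expectations of a parametrized Markov chain. It forces return times to have a finite second moment. We prove a strictly more general criterion. For bounded scores and rewards it needs only a drift condition corresponding to a moment of order greater than 3/2. Under polynomial drift we then determine the exact degree of smoothness of the stationary distribution, at all orders. Counterexamples show that the exponent is optimal. In particular, below the moment 3/2 a stationary expectation can be nowhere differentiable, even when the kernel is affine in the parameter.

## 1. Setting and previous results

Let $(P_\theta)_{\theta\in\Theta}$ be Markov kernels on a countably generated measurable space, where $\Theta$ is an open interval. All functions are measurable. For a signed measure $\nu$, write $\|\nu\|_w=\int w\,d|\nu|$ and $\|\nu\|=\|\nu\|_1$. The letter $C$ denotes constants independent of $\theta$ and of the state.

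We use the following conditions. In each, the sets, functions and constants are the same for all $\theta$.

* **(M)** There are a set $A$, an integer $m\ge1$, a number $\lambda>0$ and a probability $\varphi$ with $P_\theta^m(x,\cdot)\ge\lambda\varphi$ for $x\in A$.
* **(D)** There are finite functions $V,q\ge1$ and a constant $b$ with $P_\theta V\le V-q+b1_A$.
* **(L$_F$)**, for a given finite function $F\ge1$. There are a finite $V_1\ge0$ and a function $\kappa$, with $\kappa(z)\ge z$ and $\kappa(z)/z\to\infty$, such that $P_\theta V_1\le V_1-\kappa(F)+b1_A$.

The constant $b$ may be enlarged freely. Multiplying $F$ by a constant preserves (L$_F$), after rescaling $\kappa$, $V_1$ and $b$. Under (M) and (D), $P_\theta$ has a unique invariant probability $\pi_\theta$.

**The Rhee–Glynn criterion** [12, Theorem 4.1]. Assume (M) and (D), with $V$ bounded on $A$. Assume that $P_\theta(x,dy)=p_\theta(x,y)P_{\theta_0}(x,dy)$, where $p_\theta$ is $C^1$ in $\theta$. Put $\omega=\sup_\theta|p'_\theta|$, and assume (L$_{F_0}$) for
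$$F_0(x)=\int(1\vee\omega(x,y))\,V(y)\,P_{\theta_0}(x,dy).\tag{1}$$
Then $\theta\mapsto\pi_\theta f$ is continuously differentiable at $\theta_0$ for each $|f|\le q$.

The integral (1) is printed in [12] with $P_\theta$, but their proof uses it with $P_{\theta_0}$. We follow the proof, and return to the printed form at the end of Section 3.

To my knowledge this is the best general criterion beyond geometric ergodicity. It is still the one used by Wang and Rhee [13] in 2026. The Lyapunov criteria of [5, 7] and the higher-order results of [4] and [12, Section 2] concern geometrically ergodic chains. Model-specific results exist for the single-server queue [8, 12] and for deterministic intermittent maps [10].

Condition (L$_{F_0}$) implies $\pi_{\theta_0}V<\infty$. Since $V$ bounds the mean hitting time of $A$, the return time to $A$ must then have a finite second moment under $\pi_{\theta_0}(\cdot\mid A)$. We remove this restriction.

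## 2. Results

### A general criterion

We replace the absolute continuity assumption of [12] by:

* **(C)** For each $x$, the map $\theta\mapsto P_\theta(x,\cdot)$ is $C^1$ in $\|\cdot\|_V$.

A nonnegative differentiable function has derivative zero wherever it vanishes. Hence $P'_\theta(x,\cdot)\ll P_\theta(x,\cdot)$, and we can write $P'_\theta(x,dy)=\ell_\theta(x,y)P_\theta(x,dy)$. The function $\ell_\theta$ is the *score*, and $\int\ell_\theta(x,y)P_\theta(x,dy)=0$.

Let $\psi:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and concave. With the convention $0\cdot\infty=0$, define
$$w(v,a)=\sup\{z\ge0:\psi(v+z)-\psi(v)\le a\}\in[0,\infty],$$
$$J_\theta(x)=\min\Big\{\int V(y)\,|P'_\theta|(x,dy),\ \int w\big(V(x),|\ell_\theta(x,y)|\big)\,|P'_\theta|(x,dy)\Big\}.$$

**Theorem 1.** Assume (M), (D) and (C). Suppose that, for some such $\psi$, condition (L$_F$) holds with
$$F\ge q\,\psi(V)+J_\theta\qquad\text{for all }\theta.$$
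Then $\theta\mapsto\pi_\theta$ is $C^1$ in the norm $\|\cdot\|_q$. For each $\theta$ and $|f|\le q$ there is a solution $g$ of $g-P_\theta g=f-\pi_\theta f$ with $|g|\le CV$ and $\pi_\theta|P'_\theta g|<\infty$, and
$$\pi'_\theta f=\pi_\theta(P'_\theta g).\tag{2}$$

**The choice $\psi=0$ recovers the Rhee–Glynn criterion.** Indeed, finiteness of $F_0$ gives (C) by dominated convergence, and $J_\theta\le F_0$. Even in this case the conclusion is stronger, because it holds in norm.

**The gain comes from $\psi(v)=v^\gamma$, with $0<\gamma\le1$.** Here $w(v,a)=(v^\gamma+a)^{1/\gamma}-v\le C(av^{1-\gamma}+a^{1/\gamma})$. It therefore suffices to have (L$_F$) with
$$F(x)\ \ge\ q(x)V(x)^\gamma+V(x)^{1-\gamma}\!\int\ell_\theta^2\,P_\theta(x,dy)+\int|\ell_\theta|^{1+1/\gamma}P_\theta(x,dy).\tag{3}$$
For bounded scores, $q=1$ and $\gamma=1/2$, this is $F\asymp\sqrt V$. Condition (1) instead requires $F\ge P_{\theta_0}V$.

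### The exact smoothness under polynomial drift

* **(P)** There are a finite $W\ge1$, bounded on $A$, and constants $\alpha\in(0,1)$, $c\in(0,1]$, $b$, with $P_\theta W\le W-cW^\alpha+b1_A$.
* **(S$_{k,r}$)**, for an integer $k\ge1$ and a real $r>k$. For each $x$, the map $\theta\mapsto P_\theta(x,\cdot)$ is $C^k$ in total variation. Its derivatives have the form $\ell^{(i)}_\theta(x,y)P_\theta(x,dy)$, with
$$\sup_{\theta,x}\int|\ell_\theta^{(i)}(x,y)|^{r/i}P_\theta(x,dy)<\infty\qquad(1\le i\le k).$$

For $\sigma>0$ and $n=\lceil\sigma\rceil$, a Banach-space-valued map is of class $\Lambda^\sigma$ if it is $C^{n-1}$ and its $(n-1)$th derivative is locally Hölder with exponent $\sigma-n+1\in(0,1]$. For $0\le\beta<\alpha$ put
$$\boxed{\ \sigma_*=(\alpha-\beta)\,\min\Big\{r,\ \frac2{1-\alpha}\Big\}.\ }$$

**Theorem 2.** Under (M), (P) and (S$_{k,r}$), the map $\theta\mapsto\pi_\theta$ is of class $\Lambda^{\min(k,\sigma_*)}$ in the norm $\|\cdot\|_{W^\beta}$.

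**Theorem 3.** Let $0\le\beta<\alpha<1$ and $r>1$. There is a family on a countable space satisfying (M), (P) and (S$_{k,r}$) for every $1\le k<r$, and a function $|f|\le W^\beta$, with the following property. For no $\theta$ and no $\sigma>\sigma_*$ is there a polynomial $Q$ with
$$\pi_{\theta+h}f=Q(h)+O(|h|^\sigma)\qquad(h\to0).$$
If $r\ge2/(1-\alpha)$, the family can be taken affine in $\theta$, with $|\ell_\theta|\le2$.

To interpret these results, put $s=1/(1-\alpha)$. Condition (P) is the standard drift condition for a return-time moment of order $s$ [3, 9]. For bounded rewards and bounded scores of all orders, $\sigma_*=2(s-1)$. Thus:

* If $s>1+k/2$, the stationary distribution is $C^k$.
* If $s=1+k/2$, its $(k-1)$th derivative is locally Lipschitz. We do not claim $C^k$ at this endpoint.
* If $1<s<1+k/2$, a stationary expectation can fail to have a $k$th derivative at every point.

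## 3. Proof of Theorem 1

The proof in [12] bounds $P'_\theta g$ using the size of $g$. Since $P'_\theta1=0$, only the increments of $g$ matter. We control them by an energy inequality, a discrete analogue of Caccioppoli's inequality.

### A potential kernel

The first lemma is a version of a standard construction [6, 11].

Restricting and renormalizing $\varphi$, and decreasing $\lambda$, we may assume that $\varphi$ is carried by $\{V\le K_0\}$ for some $K_0$. Put $\eta=3^{-m}\lambda$ and $C_0=1+b/\eta$. For $t=(\theta,\delta)$ with $0\le\delta\le1$, define
$$R_t=\sum_{n\ge0}(2+\delta)^{-n-1}P_\theta^n,\qquad N_th=R_t\big(h-\eta\,\varphi(h)1_A\big),\qquad G_t=\sum_{j\ge0}N_t^jR_t,$$
$$\mu_t=\eta\,\varphi G_t,\qquad L_th=(1+\delta)h-P_\theta h+\eta\,\varphi(h)1_A.$$
Since $R_t\ge3^{-m}R_tP_\theta^m$, condition (M) shows that $N_t$ is a nonnegative kernel. When $\delta=0$ we write $G_\theta,\mu_\theta,L_\theta$.

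**Lemma 4.** Assume (M) and (D).

(a) If $U,h\ge0$ are finite and $P_\theta U\le U-h+b1_A$, then $\varphi U<\infty$ and $G_th\le U+b/\eta$. In particular $G_tq\le C_0V$.

(b) $L_tG_tf=f$ for $|f|\le Cq$, and $G_tL_th=h$ for bounded $h$. If $\delta>0$, then $G_t1\le1/\delta$.

(c) For bounded $h$,
$$G_\theta(h-P_\theta h)=h-\varphi h.\tag{4}$$
The unique invariant probability of $P_\theta$ is $\pi_\theta=\mu_\theta/\mu_\theta1$.

(d) $G_{\theta,\delta}\le G_\theta$. As $\delta\downarrow0$, we have $G_{\theta,\delta}(x,\cdot)\to G_\theta(x,\cdot)$ and $\mu_{\theta,\delta}\to\mu_\theta$ in $\|\cdot\|_q$.

*Proof.* We omit subscripts where possible.

(a) The set $A$ is nonempty, since otherwise $P^nV\le V-n$. Also $P^nU\le U+nb$. Hence $RU<\infty$, and $\varphi U<\infty$ by (M).

Let $\bar U=U+b/\eta$. Apply $R$ to the drift inequality and use $RP=(2+\delta)R-I$. This gives $R\bar U+Rh\le\bar U+bR1_A$. As $\eta\varphi\bar U\ge b$, we obtain $N\bar U+Rh\le\bar U$. Iteration gives $Gh\le\bar U$.

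(b) The function $u=Gf$ satisfies $u=R(f+u-\eta\varphi(u)1_A)$. Applying $(2+\delta)I-P$ gives $Lu=f$.

For bounded $h$ we have $RLh=h-Nh$. Moreover $N^j1\to0$ pointwise, because $G1<\infty$. Telescoping gives $GLh=h$. The last claim follows from $N1\le R1=1/(1+\delta)$.

(c) Taking $h=1$ and $\delta=0$ in (b) gives $\eta G_\theta1_A=1$, and (4) follows. Integrating (4) against $\varphi$ shows that the finite nonzero measure $\mu_\theta$ is invariant.

Any invariant probability $\pi$ satisfies $\pi=\pi N+\eta\pi(A)\varphi$. Iterating gives $\pi=\eta\pi(A)\sum_j\varphi N^j$, so $\pi=\pi R=\pi(A)\mu_\theta$.

(d) Let $0\le f\le1$ and $h=G_{\theta,\delta}f$. Then $L_\theta h=f-\delta h$, so
$$0\le G_\theta f-G_{\theta,\delta}f=G_\theta(\delta h)\le G_\theta(1\wedge\delta C_0V)\to0.$$
This gives convergence in total variation. Domination by $G_\theta$ upgrades it to $\|\cdot\|_q$. Integrate against $\varphi$ for the claim about $\mu$. ∎

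Now assume the hypotheses of Theorem 1. By Lemma 4(a),
$$G_tF\le C(1+V_1),\qquad \varphi V_1<\infty,\qquad\mu_t\kappa(F)\le C.\tag{5}$$
By concavity, $w(v,a)\ge1$ whenever $a\ge\psi(1)-\psi(0)$. Also $V\ge1$. Whichever term attains the minimum in $J_\theta$, it follows that
$$\|P'_\theta(x,\cdot)\|\le J_\theta(x)+\psi(1)\le CF(x).\tag{6}$$

### The energy inequality

Let $\mathcal F=\{f:0\le f\le q/C_0\}$. The norm $\|\nu\|_q$ is equivalent to $\sup_{f\in\mathcal F}|\nu f|$, and bounded $f$ suffice in this supremum. Put
$$\Phi(z)=\int_0^z\psi,\qquad e_{K,\theta}(x)=\int_{\{V>K\}}V(y)\,|P'_\theta|(x,dy).$$

**Lemma 5.** For $t=(\theta,\delta)$, $f\in\mathcal F$ and $K\ge0$,
$$G_\theta\big|P'_\theta(G_tf-K)^+\big|\le2\Phi\big((K_0-K)^+\big)+G_\theta\big(2F1_{\{V>K\}}+F\wedge e_{K,\theta}\big).\tag{7}$$

*Proof.* Let $B(z_1,z_0)=\Phi(z_1)-\Phi(z_0)-\psi(z_0)(z_1-z_0)$. Suppose $z_1\ge0$ and $0\le z_0\le v$, and put $\Delta=|z_1-z_0|$. Increments of $\psi$ over intervals of a given length decrease as the interval moves right. Using this, and then concavity once more,
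$$B(z_1,z_0)\ge\int_0^\Delta\big(\psi(v+z)-\psi(v)\big)\,dz\ge\frac\Delta2\big(\psi(v+\Delta)-\psi(v)\big).$$
For $a\ge0$, either $\Delta\le w(v,a)$ or $\psi(v+\Delta)-\psi(v)>a$. In both cases
$$a|z_1-z_0|\le2B(z_1,z_0)+a\,w(v,a).\tag{8}$$

First suppose that $\delta>0$ and $f$ is bounded. Then $u=G_tf$ is bounded, $0\le u\le V$, and $u-P_\theta u\le q$ by Lemma 4(b). The function $h=(u-K)^+$ therefore satisfies
$$0\le h\le V1_{\{V>K\}},\qquad h-P_\theta h\le q1_{\{V>K\}}.$$
Define the energy $\mathcal E(x)=\int B(h(y),h(x))P_\theta(x,dy)\ge0$. Then
$$\mathcal E=P_\theta\Phi(h)-\Phi(h)+\psi(h)(h-P_\theta h)\le P_\theta\Phi(h)-\Phi(h)+F1_{\{V>K\}}.$$
Applying (4) to the bounded nonnegative function $\Phi(h)$ gives
$$G_\theta\mathcal E\le\Phi((K_0-K)^+)+G_\theta(F1_{\{V>K\}}).\tag{9}$$

Since the score has mean zero,
$$P'_\theta h(x)=\int\ell_\theta(x,y)\,(h(y)-h(x))\,P_\theta(x,dy).$$
By (8) with $v=V(x)$,
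$$|P'_\theta h(x)|\le2\mathcal E(x)+\int w(V(x),|\ell_\theta|)\,|P'_\theta|(x,dy).$$
We also have the direct bound $|P'_\theta h(x)|\le e_{K,\theta}(x)\le\int V(y)|P'_\theta|(x,dy)$. Together these give $|P'_\theta h|\le2\mathcal E+J_\theta\wedge e_{K,\theta}$. With (9), this proves (7).

For general $f$ and $\delta$, apply this case to $u_n=G_{\theta,\delta\vee n^{-1}}(f\wedge n)$. We have $0\le u_n\le V$, and $u_n\to G_tf$ pointwise by Lemma 4(d). Dominated convergence for $P'_\theta$ and Fatou's lemma for $G_\theta$ finish the proof. ∎

### Completion of the proof

**Step 1: differentiation for $\delta>0$.** Let $f\in\mathcal F$ be bounded. Lemma 4(b) gives the resolvent identity
$$G_{\theta',\delta}f-G_{\theta,\delta}f=G_{\theta,\delta}(P_{\theta'}-P_\theta)G_{\theta',\delta}f.\tag{10}$$
By (5) and (6), the right side is at most $C\delta^{-1}\|f\|_\infty|\theta'-\theta|(1+V_1)$ in absolute value. So $\theta\mapsto G_{\theta,\delta}f(x)$ is Lipschitz.

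Divide (10) by $\theta'-\theta$ and let $\theta'\to\theta$. The function to which $G_{\theta,\delta}$ is applied converges pointwise. By (6) it is dominated by a multiple of $F$. Hence
$$\partial_\theta G_tf=G_t(P'_\theta G_tf).$$
By (7) with $K=0$, this is at most $C(1+V_1)$ in absolute value, uniformly in $\delta$ and $f$. Therefore
$$\|G_{\theta',\delta}(x,\cdot)-G_{\theta,\delta}(x,\cdot)\|_q\le C(1+V_1(x))|\theta'-\theta|.\tag{11}$$
Lemma 4(d) extends (11) to $\delta=0$.

For all $t$ and $f\in\mathcal F$, define $D_tf=\mu_t(P'_\theta G_tf)$. By (5) and (7), this integral converges absolutely and $|D_tf|\le C$. Integrating against $\eta\varphi$, we have shown that for $\delta>0$ and bounded $f\in\mathcal F$,
$$\mu_{\theta_2,\delta}f-\mu_{\theta_1,\delta}f=\int_{\theta_1}^{\theta_2}D_{\theta,\delta}f\,d\theta.\tag{12}$$

**Step 2: continuity of $D_t$.** Let $t_n=(\theta_n,\delta_n)\to(\theta,0)$, where $\delta_n=0$ is allowed. We claim that
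$$\sup_{f\in\mathcal F}|D_{t_n}f-D_{\theta,0}f|\to0.\tag{13}$$

By (11) and Lemma 4(d), $\|G_{t_n}(y,\cdot)-G_\theta(y,\cdot)\|_q\to0$ for every $y$, and $\|\mu_{t_n}-\mu_\theta\|\to0$. By (5), $\mu_t(F1_{\{F>M\}})\le C\sup_{z>M}z/\kappa(z)$, which tends to $0$ as $M\to\infty$. Hence $\|\mu_{t_n}-\mu_\theta\|_F\to0$. The same holds for $\mu_{\theta_n}$.

Set $D^K_tf=\mu_t\big(P'_\theta(G_tf\wedge K)\big)$. For $K\ge K_0$, Lemma 5 gives
$$|D_tf-D_t^Kf|\le\varepsilon_K(\theta):=\mu_\theta\big(2F1_{\{V>K\}}+F\wedge e_{K,\theta}\big).\tag{14}$$
By dominated convergence, $\varepsilon_K(\theta)\to0$ as $K\to\infty$. For fixed $K$, condition (C) gives $e_{K,\theta_n}\to e_{K,\theta}$ pointwise, so $\varepsilon_K(\theta_n)\to\varepsilon_K(\theta)$. Finally, for all $f\in\mathcal F$,
$$\begin{aligned}|D^K_{t_n}f-D^K_{\theta,0}f|\le{}&CK\|\mu_{t_n}-\mu_\theta\|_F+K\int\mu_\theta(dx)\,\|P'_{\theta_n}(x,\cdot)-P'_\theta(x,\cdot)\|\\&+\iint\mu_\theta(dx)\,|P'_\theta|(x,dy)\,\big(K\wedge\|G_{t_n}(y,\cdot)-G_\theta(y,\cdot)\|_q\big).\end{aligned}$$
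The right side tends to $0$ by (5), (6) and dominated convergence. Letting $n\to\infty$ and then $K\to\infty$ proves (13).

**Step 3: conclusion.** By (13) and bounded convergence, (12) holds at $\delta=0$. By (14) and dominated convergence, $D_{\theta,0}(f\wedge n)\to D_{\theta,0}f$. So (12) at $\delta=0$ holds for all $f\in\mathcal F$.

By (13), the integrand is continuous in $\theta$, uniformly in $f$. Thus $\mu_\theta$ is $C^1$ in $\|\cdot\|_q$, with $\mu'_\theta f=\mu_\theta(P'_\theta G_\theta f)$. By linearity this formula holds for all $|f|\le Cq$.

Consequently $\pi_\theta=\mu_\theta/\mu_\theta1$ is $C^1$, and $\pi'_\theta f=\mu'_\theta(f-\pi_\theta f)/\mu_\theta1$. This is (2) with $g=G_\theta(f-\pi_\theta f)$. Since $\eta\varphi g=\mu_\theta(f-\pi_\theta f)=0$, Lemma 4(b) shows that $g$ solves Poisson's equation. ∎

**Remark (the printed form of the hypothesis in [12]).** Both forms of (1) give $P_{\theta_0}V_1\le V_1-F_0+b1_A$. With (M) and (D), this single inequality already yields (2) at $\theta_0$.

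Indeed, $\|P'_\theta(x,\cdot)\|_V\le F_0(x)$, and $G_{\theta_0}F_0\le C(1+V_1)$. Dominated convergence therefore extends (10), with $\theta=\theta_0$, to $\delta=0$ and all $f\in\mathcal F$. This shows that $G_{\theta'}f\to G_{\theta_0}f$ pointwise. Now integrate (10) against $\eta\varphi$, divide by $\theta'-\theta_0$, and use dominated convergence again.

## 4. Proof of Theorem 2

Put
$$s=\frac1{1-\alpha},\qquad d=\alpha-\beta,\qquad\rho=\min(r,2s),\qquad\sigma=\min(k,\rho d).$$
Thus $\sigma_*=\rho d$. We may decrease $k$ to $\lceil\sigma\rceil$. Since $\sigma\le2s\alpha=2s-2$ and $k<r$, we then have $k<\rho$.

Condition (D) holds with $V=W/c$ and $q=W^\alpha$, so $\pi_\theta$ exists and is unique. Start the chain at $x\in A$ under $P_\theta$, and let $\tau=\inf\{n\ge1:X_n\in A\}$. The bounds in Steps 1–3 are uniform in $x\in A$ and $\theta$. For a random variable, $\|\cdot\|_p$ denotes its $L^p$ norm.

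**Step 1: moments of an excursion.** These bounds are classical [3, 9]. Summing (P) up to $\tau$ gives $E\,\Xi\le C$, where $\Xi=\sum_{n<\tau}W(X_n)^\alpha$.

The function $H(z,n)=(z^{1/s}+cn/s)^s$ is increasing and concave in $z$. Concavity of $z^{1/s}$ gives $(W-cW^\alpha)^{1/s}\le W^{1/s}-c/s$ off $A$. By Jensen's inequality, $H(W(X_n),n)$ is a supermartingale until the chain hits $A$. Hence the hitting time of $A$ from $y$ has $s$th moment at most $(s/c)^sW(y)$. Conditioning on $X_1$ gives $E\tau^s\le C$.

Let $T=\Xi+\tau^s\ge1$ and $Y=\sum_{n<\tau}W(X_n)^\beta\ge1$. By Hölder's inequality,
$$ET\le C,\qquad Y\le\Xi^{\beta/\alpha}\tau^{1-\beta/\alpha}\le T^{1-d}.\tag{15}$$

**Step 2: derivatives of the path law.** We use the likelihood-ratio martingales familiar from [5, 7]. Write $\ell_n^{(j)}=\ell_\theta^{(j)}(X_{n-1},X_n)$.

The derivatives of $P_\theta(y,\cdot)$ are bounded in total variation, uniformly in $y$ and $\theta$. By dominated convergence and Leibniz's rule, the law of $(X_0,\dots,X_n)$ is therefore $C^k$ in total variation. Its $i$th derivative has density $Z_n^{(i)}$ with respect to that law, where $Z^{(0)}_n=1$ and, for $i\ge1$,
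$$Z_0^{(i)}=0,\qquad Z_n^{(i)}-Z_{n-1}^{(i)}=\sum_{j=1}^i\binom ijZ_{n-1}^{(i-j)}\ell_n^{(j)}.\tag{16}$$
Each $\ell_n^{(j)}$ has conditional mean zero, so each $Z^{(i)}$ is a martingale.

We need two inequalities from [2]. For a martingale $M$ with $M_0=0$ and differences $\xi_n$,
$$\big\|\sup_n|M_n|\big\|_p\asymp_p\Big\|\Big(\sum_n\xi_n^2\Big)^{1/2}\Big\|_p\qquad(1<p<\infty),\tag{17}$$
$$E\sup_n|M_n|^p\le C_p\,E\Big(\sum_nE[\xi_n^2\mid\mathcal G_{n-1}]\Big)^{p/2}+C_p\sum_nE|\xi_n|^p\qquad(p\ge2),\tag{18}$$
where $(\mathcal G_n)$ is the filtration.

Let $S_j=\big(\sum_{n=1}^\tau|\ell_n^{(j)}|^2\big)^{1/2}$ and $p=\rho/j>1$. The conditional $p$th moments of $\ell_n^{(j)}$ are bounded, because $\rho\le r$.

* If $p\le2$, then $ES_j^p\le E\sum_{n\le\tau}|\ell_n^{(j)}|^p\le CE\tau$.
* If $p>2$, then (17) and (18) give $ES_j^p\le C(E\tau^{p/2}+E\tau)$, and $p/2\le s$.

In both cases $\|S_j\|_{\rho/j}\le C$.

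Put $Z_*^{(i)}=\max_{n\le\tau}|Z_n^{(i)}|$. By (16), (17) and Hölder's inequality, with $\rho/0=\infty$,
$$\|Z_*^{(i)}\|_{\rho/i}\le C\sum_{j=1}^i\|Z_*^{(i-j)}\|_{\rho/(i-j)}\,\|S_j\|_{\rho/j}.$$
Induction on $i$ gives
$$\|Z_*^{(i)}\|_{\rho/i}\le C\qquad(0\le i\le k).\tag{19}$$

**Step 3: smoothness of the excursion law.** Let $Q_\theta$ be the law of $(X_0,\dots,X_\tau)$. Let $Q_{\theta,j}$ be its restriction to
$$B_j=\{2^j\le T^{1/\rho}<2^{j+1}\},\qquad j\ge0.$$
These sets of paths do not depend on $\theta$, and $\tau$ and $Y$ are bounded on each of them. So $Q_{\theta,j}$ is $C^k$ in $\|\cdot\|_Y$, and its $i$th derivative is $Z_\tau^{(i)}1_{B_j}\,dQ_\theta$.

By (15), $Q_\theta(B_j)\le C2^{-j\rho}$. Hölder's inequality, (15) and (19) give, for $0\le i\le k$,
$$\|\partial_\theta^iQ_{\theta,j}\|_Y\le C\,2^{j\rho(1-d)}\,Q_\theta(B_j)^{1-i/\rho}\le C\,2^{j(i-\rho d)}\le C\,2^{j(i-\sigma)}.$$
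The series $Q_\theta=\sum_jQ_{\theta,j}$ can therefore be differentiated $k-1$ times term by term.

If $\sigma<k$, then for $0<|h|\le1$,
$$\|\partial^{k-1}Q_{\theta+h}-\partial^{k-1}Q_\theta\|_Y\le C\sum_j2^{j(k-1-\sigma)}\min(1,2^j|h|)\le C|h|^{\sigma-k+1}.$$
If $\sigma=k$, then $1-d+k/\rho\le1$. Hölder's inequality now gives
$$\sum_j\|\partial_\theta^kQ_{\theta,j}\|_Y\le E\big[T^{1-d}Z_*^{(k)}\big]\le C,$$
so $\partial^{k-1}Q_\theta$ is Lipschitz. In both cases $Q_\theta$ is of class $\Lambda^\sigma$, with bounds uniform in $x\in A$.

**Step 4: passage to $\pi_\theta$.** For $x\in A$, let
$$H_\theta(x,\cdot)=P_x^\theta(X_\tau\in\cdot),\qquad U_\theta(x,\cdot)=E_x^\theta\sum_{n<\tau}1\{X_n\in\cdot\}.$$
These are images of $Q_\theta$ under fixed linear contractions, from $\|\cdot\|_Y$ to $\|\cdot\|$ and to $\|\cdot\|_{W^\beta}$ respectively. The bounds in Step 3 are uniform in $x$. By Taylor's formula, $H_\theta$ and $U_\theta$ are thus of class $\Lambda^\sigma$ in operator norm, as operators on finite measures on $A$.

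The first visit to $A$ at or after time $m$ is one of the first $m$ returns. Hence (M) gives
$$\bar H_\theta(x,\cdot):=\frac1m\sum_{i=1}^mH_\theta^i(x,\cdot)\ge\frac\lambda m\varphi_\theta,$$
where $\varphi_\theta$ is the hitting distribution of $A$ from $\varphi$. So $\bar H_\theta$ has norm at most $1-\lambda/m$ on the space $\mathcal M_0$ of signed measures on $A$ of total mass zero. Now $I-\bar H_\theta$ is the product of $I-H_\theta$ and a polynomial in $H_\theta$. It follows that $I-H_\theta$ is invertible on $\mathcal M_0$.

Fix a probability $\xi$ on $A$, and put
$$\nu_\theta=\xi+(\xi H_\theta-\xi)(I-H_\theta)^{-1}.$$
This measure has mass one and is $H_\theta$-invariant. It is therefore the invariant probability of the Doeblin kernel $\bar H_\theta$. Operator inversion is analytic, so $\nu_\theta$ is of class $\Lambda^\sigma$.

Finally, $U_\theta P_\theta=U_\theta-I+H_\theta$, so $\nu_\theta U_\theta$ is $P_\theta$-invariant. Hence
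$$\pi_\theta=\frac{\nu_\theta U_\theta}{\nu_\theta U_\theta1}.$$
The denominator is at least $1$, so $\pi_\theta$ is of class $\Lambda^\sigma$ in $\|\cdot\|_{W^\beta}$. ∎

## 5. Proof of Theorem 3

An excursion of length $n$ can detect changes of order $n^{-1/2}$ in $\theta$. We use this to build a lacunary series of Weierstrass type.

Keep $s$ and $d$ as in Section 4, and let $\Theta=(-\frac12,\frac12)$ and $M_j=2^{j^2}$ for $j\ge1$. Given integers $n_j\ge1$, let $(a_j)$ be the probability vector proportional to $j^{-2}n_j^{-s}$.

The states are a point $o$ and triples $(j,l,z)$, where $l\ge1$ is a countdown. From $o$ the chain selects $j$ with probability $a_j$. Each later step keeps $j$ and decreases $l$ by one, except that from $l=1$ the chain returns to $o$. In both cases below, $l$ starts at $n_j$ or $2n_j$.

Take $A=\{o\}$, $W(o)=1$ and $W(j,l,z)=(1+l)^s$. Condition (P) holds because
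$$l^s\le(1+l)^s-(1+l)^{s-1},\qquad \sum_ja_jn_j^s<\infty.$$
The mean cycle length is finite and does not depend on $\theta$.

**Case 1: $r\ge2s$.** Let $n_j=M_j^2$. From $o$, go to $(j,2n_j,0)$. While $l>n_j$, the integer $z$ changes by $\pm1$ with probabilities $(1\pm\theta)/2$. Afterwards it stays fixed.

The kernel is affine in $\theta$, and $|\ell_\theta|\le2$. Condition (M) holds with $m=1$, and (S$_{k,r}$) holds for all $k<r$. Define
$$f(j,l,z)=(1+l)^{s\beta}\cos(z/M_j)\,1_{\{l\le n_j\}},\qquad f(o)=0.$$
After the $n_j$ coin tosses, the mean of $\cos(z/M_j)$ is
$$h_j(\theta)=\operatorname{Re}\big(\cos M_j^{-1}+i\theta\sin M_j^{-1}\big)^{M_j^2}.$$
The base has modulus at most $1$, so $|h_j^{(K)}|\le M_j^K$ for every $K\ge0$. Uniformly in $\theta$,
$$\log(\cos u+i\theta\sin u)=i\theta u-(1-\theta^2)u^2/2+O(u^3).$$
Therefore
$$h_j(\theta)=\Gamma(\theta)\cos(M_j\theta)+O(1/M_j),\tag{20}$$
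with $\Gamma(\theta)=e^{-(1-\theta^2)/2}$.

**Case 2: $r<2s$.** Let $n_j=\lceil M_j^{r/s}\rceil$. From $o$, go to $(j,n_j,z)$, where $z=\pm1$, with probability $a_j(2+z\cos M_j\theta)/4$. The value of $z$ then stays fixed.

Condition (M) holds with $m=1$. On these transitions $|\ell_\theta^{(i)}|\le M_j^i$, and $\sum_ja_jM_j^r<\infty$. So (S$_{k,r}$) holds for all $k<r$.

Define $f(j,l,z)=z(1+l)^{s\beta}$ and $f(o)=0$. Given $j$, the mean of $z$ is $h_j(\theta)=\frac12\cos M_j\theta$. Again $|h_j^{(K)}|\le M_j^K$, and (20) holds with $\Gamma=\frac12$.

**Failure of smoothness.** In both cases the cycle formula for $\pi_\theta$ gives
$$\Psi(\theta):=\pi_\theta f=\sum_jc_jh_j(\theta),$$
where the $c_j$ do not depend on $\theta$ and
$$c_j\asymp a_jn_j^{1+s\beta}\asymp j^{-2}n_j^{-sd}\asymp j^{-2}M_j^{-\sigma_*}.$$

Fix $\theta$, a number $\sigma>\sigma_*$ and an integer $K>\sigma$. Let $\theta_j$ be a multiple of $2\pi/M_j$ nearest to $\theta$. For large $j$, define the $K$th difference
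$$\Delta_jh=\sum_{l=0}^K(-1)^l\binom Kl\,h(\theta_j+l\pi/M_j).$$
By (20), $\Delta_jh_j\to2^K\Gamma(\theta)>0$. For every $i$ we have $|\Delta_jh_i|\le\min\{2^K,(\pi M_i/M_j)^K\}$. Hence
$$\sum_{i\ne j}c_i|\Delta_jh_i|\le CM_j^{-\sigma_*}\Big[\Big(\frac{M_{j-1}}{M_j}\Big)^{K-\sigma_*}+\Big(\frac{M_j}{M_{j+1}}\Big)^{\sigma_*}\Big]=o(c_j).$$
It follows that $|\Delta_j\Psi|\asymp j^{-2}M_j^{-\sigma_*}$.

Suppose that $\Psi(\theta+h)=Q(h)+O(|h|^\sigma)$. Terms of $Q$ of degree at least $K$ can be absorbed in the error, and $\Delta_j$ annihilates the others. Then $\Delta_j\Psi=O(M_j^{-\sigma})$, a contradiction. ∎

## 6. Consequences

### Theorem 1 reaches the sharp threshold

**Corollary 6.** Assume (M), (P) and (S$_{1,r}$), with $r\ge2$ and $\sigma_*>1$. Then Theorem 1 applies with $q=W^\beta$. In particular, $\pi_\theta$ is $C^1$ in $\|\cdot\|_{W^\beta}$ and (2) holds.

*Proof.* With $d=\alpha-\beta$, the condition $\sigma_*>1$ means that $d>1/r$ and $2d>1-\alpha$. Jensen's inequality and (P) give (D) with $V=CW^{1-d}$ and $q=W^\beta$.

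We have $1-d<1-1/r$ and $P_\theta W\le W+b$. Hölder's inequality then shows that $e_{K,\theta}(x)\to0$ as $K\to\infty$, uniformly in $\theta$. This upgrades $C^1$ in total variation to (C).

If $d>1/2$, take $\gamma=1$. Otherwise take $\gamma$ slightly below $d/(1-d)$. In both cases
$$1+1/\gamma\le r,\qquad\beta+\gamma(1-d)<\alpha,\qquad(1-\gamma)(1-d)<\alpha.$$
So (3) holds with $F=CW^{\alpha'}$ for some $0<\alpha'<\alpha$. Condition (P) gives (L$_F$), with $V_1$ a multiple of $W$ and $\kappa(z)=z\vee z^{\alpha/\alpha'}$. ∎

### The improvement is strict

Take the chain of Case 1 in Section 5, with $\beta=0$ and $3/2<s<2$. Corollary 6 applies to it.

The hypotheses of [12] fail for this chain, for every choice of small set and Lyapunov functions. To see this, note that states with distinct countdowns $l>m$ have mutually singular $m$-step laws. So $l$ is bounded on any set satisfying (M). Condition (D) then forces $V\ge l-C$. Since $\sum_ja_jn_j^2=\infty$, we get $\pi_\theta V=\infty$.

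### The heavy-tailed queue

Consider the example of [12]. The waiting times satisfy $X_{n+1}=(X_n+Z_{n+1})^+$, where $Z$ is a service time minus an independent interarrival time. Service times have tail $(1+\theta v)^{-a}$, and $EZ<0$ at $\theta_0>0$.

**Corollary 7.** Let $p\ge0$ and let $k\ge1$ be an integer. If $a>p+1+k/2$, then $\pi_\theta$ is $C^k$ near $\theta_0$ in the norm $\|\cdot\|_{(1+x)^p}$.

*Proof.* Work on a small interval around $\theta_0$. The service law at its left endpoint stochastically dominates the others, so it suffices to check (P) and (M) there.

Choose $s\in(p+1+k/2,a)$ and $W(x)=(1+x)^s$. The quotient
$$\frac{W((x+Z)^+)-W(x)}{(1+x)^{s-1}}$$
tends to $sZ$ as $x\to\infty$. It is bounded above by the integrable variable $sZ^+(1+Z^+)^{s-1}$. Fatou's lemma gives (P) with $\alpha=1-1/s$ and $A=[0,x_0]$, for large $x_0$. Since $P(Z<-\epsilon)>0$ for some $\epsilon>0$, condition (M) holds with $\varphi=\delta_0$.

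Each $\theta$-derivative of the service density, divided by that density, is bounded. The $\ell_\theta^{(i)}$ are conditional expectations of these ratios. Thus (S$_{k+1,r}$) holds for all large $r$. Apply Theorem 2 with $\beta=p/s$, for which $\sigma_*=2(s-1-p)>k$. ∎

The general theorem of [12] gives one derivative of the $p$th moment when $a>p+2$. Corollary 7 gives one when $a>p+3/2$, and two when $a>p+2$. It does so uniformly over all measurable $|f|\le(1+x)^p$.

For the single function $f(x)=x^p$, Rhee and Glynn use the random-walk structure to argue that $a>p+1$ suffices for one derivative; see also [1] for this queue and [8] for an earlier treatment. Corollary 7 does not improve that model-specific statement. They remark that this structure is difficult for general machinery to exploit. Theorem 3 makes the obstruction precise: no criterion based only on (M), (P) and bounded scores can lower the threshold $p+3/2$.

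## References

1. S. Asmussen, *Applied Probability and Queues*, 2nd ed., Springer, 2003.
2. D. L. Burkholder, Distribution function inequalities for martingales, *Ann. Probab.* 1 (1973), 19–42.
3. R. Douc, G. Fort, E. Moulines, P. Soulier, Practical drift conditions for subgeometric rates of convergence, *Ann. Appl. Probab.* 14 (2004), 1353–1377.
4. D. Ferré, L. Hervé, J. Ledoux, Regular perturbation of V-geometrically ergodic Markov chains, *J. Appl. Probab.* 50 (2013), 184–194.
5. P. W. Glynn, P. L'Ecuyer, Likelihood ratio gradient estimation for stochastic recursions, *Adv. Appl. Probab.* 27 (1995), 1019–1053.
6. P. W. Glynn, S. P. Meyn, A Liapounov bound for solutions of the Poisson equation, *Ann. Probab.* 24 (1996), 916–931.
7. P. W. Glynn, M. Olvera-Cravioto, Likelihood ratio gradient estimation for steady-state parameters, *Stochastic Systems* 9 (2019); arXiv:1707.02659.
8. B. Heidergott, A. Hordijk, Measure-valued differentiation for the cycle cost performance in the G/G/1 queue (2009), as cited in [12].
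9. S. F. Jarner, G. O. Roberts, Polynomial convergence rates of Markov chains, *Ann. Appl. Probab.* 12 (2002), 224–247.
10. A. Korepanov, Linear response for intermittent maps with summable and nonsummable decay of correlations, *Nonlinearity* 29 (2016), 1735–1754.
11. E. Nummelin, *General Irreducible Markov Chains and Non-Negative Operators*, Cambridge University Press, 1984.
12. C.-H. Rhee, P. W. Glynn, Lyapunov conditions for differentiability of Markov chain expectations: the absolutely continuous case, arXiv:1707.03870. Journal version: *Math. Oper. Res.* 48 (2023), 2019–2042. Statements and numbering refer to the arXiv version.
13. J. Wang, C.-H. Rhee, Unbiased derivative estimation for stationary mean of parameterized Markov chains, arXiv:2606.11487 (2026).
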